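\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lt}{\boldsymbol\lambda}
\newcommand{\lth}{\boldsymbol\lambda_{\theta}}
\newcommand{\lpl}{\boldsymbol\lambda_{\theta^{+}}}
\newcommand{\lom}{\boldsymbol\lambda_{\omega}}
\newcommand{\db}[1]{\llbracket#1\rrbracket}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\evv}{\overrightarrow{\mathsf{ev}}}
\newcommand{\lett}{\mathsf{let}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
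\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Deductive conservation for modal lambda calculus]{Deductive conservation and completeness for simply-typed modal lambda calculus:\\ one variable of each type suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh's modal lambda calculus $\lth$ generalizes the lambda fragment of Montague's intensional logic. It may have only finitely many variables of a state type, in which case some redexes cannot be contracted and Church--Rosser fails. Walsh asked whether its $\beta\eta$-equality is nonetheless complete. We show that it is. In fact, the ordinary simply-typed lambda calculus is deductively conservative over $\lth$, with or without $\eta$, in any signature, and over any set of equations of regular type. Ordinary $\beta$-conversion suffices in place of Walsh's distanced version, and the result persists when \emph{every} type is allowed only one variable. By contrast, conservation fails for weak $\beta$-equality as soon as some state type has finitely many variables. We also show that $\mathsf{SK}$ is not a combinatory basis when there are state types, but becomes one on adding a single further combinator scheme. These results answer all four of the numbered open questions in Walsh's paper.
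\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Montague's intensional logic speaks of possible worlds without naming them. Under Gallin's translation, it becomes a part of two-sorted type theory in which there is one variable for worlds and no function has worlds as values.\footnote{\cite{Mon74}, \cite[Chapters 1--2]{Gal75}, \cite{Zim89}.} The shortage of variables has a well-known cost. If $x$ is free in $L$ and the world variable $v$ is free in $N$, then the redex $(\lambda x.\lambda v.L)N$ cannot be contracted, since there is no other name to give to the bound~$v$. Friedman and Warren showed that, as a result, a term can have more than one normal form \cite{FW80}. It is natural to ask whether any \emph{equations} are lost in this way.

Walsh \cite{Wal26} has put this problem in a general setting. His calculus $\lth$ has atomic \emph{state types}, which may not be codomains, and a parameter $\theta$ which says how many variables each state type has. The other types are called \emph{regular} and have infinitely many variables. Montague's case is $\lt_1$, the maximal case is $\lom$, and $\lt$ is the ordinary simply-typed lambda calculus over the same atomic types. Besides the usual rule $\beta_0$, Walsh uses a stronger ``distanced'' rule $\beta$. He proves that $\lom$ is \emph{semantically} conservative over $\lth$, and that $\lt$ is deductively conservative over $\lom$ \cite[Theorems 1.1, 1.3]{Wal26}. For deduction in $\lth$ he has two partial results. First, $\lth$ is complete once one adds an ``$\infty$-rule'', which imports all the $\beta\eta$-equalities of $\lom$. Second, if there are no constants of state type, then \emph{weak} $\beta$-equalities of $\lom$, those proved without converting under an abstraction, are $\beta\eta$-equalities of~$\lth$ \cite[Theorems 1.6, 1.7]{Wal26}. The principal question he leaves open is whether $\beta\eta$-equality in $\lth$ is complete, or equivalently whether $\lom$ is deductively conservative over $\lth$ \cite[\S4.5]{Wal26}.

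We answer this affirmatively, for a wider class of systems. In this paper a \emph{parameter} may limit the number of variables of any type, regular or not, provided that it leaves at least one. Walsh's parameters are called \emph{modal}. The signature is always arbitrary, and $\vdash_{\gamma,E}$ denotes provability by the rules $\gamma$ from the equations~$E$. Our main result is the following (proven in \S\ref{sec:main}):

\begin{restatable}[Deductive conservation of $\lt$ over $\lth$]{thm}{conservation}\label{thm:conservation}
Let $\theta$ be any parameter, let $M,N$ be terms of $\lth$ of the same type, and let $E$ be a set of equations between terms of $\lth$ of regular type. Then
\[
\lt\vdash_{\beta,E}M=N\iff\lom\vdash_{\beta,E}M=N\iff\lth\vdash_{\beta,E}M=N\iff\lth\vdash_{\beta_0,E}M=N.
\]
The same equivalences hold when $\eta$ is added throughout.
\end{restatable}

Thus the $\infty$-rule is derivable, and Walsh's conservation theorem holds without weakness on the left, without $\eta$ on the right, and without the restriction on constants. The last equivalence answers his question of whether $\beta$-equality and $\beta_0$-equality coincide \cite[\S2.6]{Wal26}. The theorem has content even when there are no state types: if each type has exactly one variable, then $\alpha$-conversion is the identity, and yet the capture-free instances of $\beta$ prove every $\beta$-equality that can be written down. Alongside it we obtain (also in \S\ref{sec:main}):

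\begin{restatable}[Completeness of $\lth$]{thm}{completeness}\label{thm:completeness}
Let $\theta,M,N,E$ be as in Theorem~\ref{thm:conservation}. Then $\lth\vdash_{\beta_0\eta,E}M=N$ iff $M=N$ holds in every model of $\lth$ in which the equations of $E$ hold.
\end{restatable}

\begin{restatable}[Deductive expressibility of $\lt$ in $\lth$]{thm}{expressibility}\label{thm:expressibility}
Let $\theta$ be any parameter. Let $N$ be a term of $\lt$ whose type is a type of $\lth$ and whose free variables are variables of $\lth$. Then $\lt\vdash_{\beta}M=N$ for some term $M$ of $\lth$ whose free variables are among those of $N$.
\end{restatable}

The proof of Theorem~\ref{thm:conservation} simulates a given conversion one step at a time. A state variable $w$ is replaced by finitely many regular variables, which stand for the evaluation functionals $\lambda U.Uw$. Once we pass under a new state binder, we can no longer substitute these functionals for the variables which stand for them. However, the one law about them that we need concerns a single state. It can therefore be proved at the place where that state is bound, and then carried down to the place where it is used, by abstracting over its two sides (Lemma~\ref{lem:transfer}). A second translation then gives each regular variable a type of its own.

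The same functionals settle a question about combinatory logic. Walsh extends Andrews' characterization of Henkin models \cite{And72} to $\lth$ by means of a basis $\mathsf{BCDKW}$, in which $\mathsf C$ depends on the parameter and $\mathsf D$ on the signature, and he asks whether $\mathsf{SK}$ would do \cite[Theorem 1.5, \S4.2]{Wal26}. Let $\mathsf T$ be the scheme $\lambda v.\lambda U.Uv$, where $v$ has state type. In \S\ref{sec:combinatory} we prove:

\begin{restatable}[Combinatory bases]{thm}{bases}\label{thm:bases}\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $\theta$ is modal, then every term of $\lth$ can be reached, by $\alpha$-steps and $\beta_0$-reductions in $\lth$, from an $\mathsf{SKT}$-term of $\lth$ with the same free variables.
\item For any parameter $\theta$, a decorated frame is a model of $\lth$ iff all instances of $\mathsf S,\mathsf K,\mathsf T$ have well-defined denotations in it.
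\item If $S$ is a state type and $O$ is a basic entity type, then no $\mathsf{SK}$-term is $\beta\eta$-equal in $\lom$ to any of $\mathsf W_{S,O}$, $\mathsf C_{S,S,O}$, $\mathsf T_{S,O}$.
\end{enumerate}
\end{restatable}

Walsh also raises the possibility that his conservation theorem holds with weak equality $w\beta$ on both sides. In \S\ref{sec:weak} we show that it does not, so that conversion under abstractions is essential to Theorem~\ref{thm:conservation}:

\begin{restatable}[Failure of conservation for weak equality]{thm}{weakfailure}\label{thm:weak}
Suppose that $\theta(S)$ is finite for some state type $S$. Then there are terms $M,N$ of $\lth$ such that $\lom\vdash_{w\beta}M=N$ but $\lth\nvdash_{w\beta}M=N$.
\end{restatable}

The work closest to ours is Walsh's. In particular, he uses the functional $\lambda U.Uv$ to define in $\lt_1$ a term which exchanges two state arguments \cite[\S4.4]{Wal26}, and our first translation is a systematic version of that device. The general idea of trading state variables for variables of higher type goes back to the translations of two-sorted type theory into intensional logic by Gallin and Zimmermann, which have identity at their disposal \cite{Gal75,Zim89}. Our second translation uses the familiar device of a thunk. Conditions under which \emph{reduction} needs no renaming of variables have been studied by Blum and Ong \cite{BO09} and by Frontull, Moser and van Oostrom \cite{FMO23}; we impose no such condition, but our conversions use expansions as well as reductions. Finally, Theorem~\ref{thm:conservation} contrasts with first-order logic, where for each $n\geq4$ some valid three-variable sentence has a proof with $n$ variables and none with fewer.\footnote{\cite{HHM02}; see also Monk \cite{Mon71}. The difference is that here there are always unused types, and so unused variables. We make no claim about systems in which some types have no variables at all.}

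The paper is organized as follows. In \S\ref{sec:systems} we recall the systems. In \S\ref{sec:state} we eliminate surplus state variables from a conversion, and in \S\ref{sec:regular} surplus regular variables. A reader interested only in Walsh's systems can skip \S\ref{sec:regular}. In \S\ref{sec:main} we deduce Theorems~\ref{thm:conservation}--\ref{thm:expressibility}. Combinatory logic is treated in \S\ref{sec:combinatory} and weak equality in \S\ref{sec:weak}.

\section{The systems}\label{sec:systems}

Apart from the wider notion of parameter and the extra equations $E$, the definitions in this section are those of \cite[\S\S2--3]{Wal26}.

\subsection{Types and terms}

The atomic types are divided into \emph{state types} and \emph{basic entity types}, and there is at least one of the latter. The \emph{regular types} are generated from the basic entity types by forming $A\to B$, where $B$ is regular and $A$ is regular or a state type. A \emph{type} is a regular type or a state type. For each type $A$ there are variables $v^A_0,v^A_1,\ldots$, and we fix a signature of typed constants.

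\begin{defi}[Parameters and terms]
A \emph{parameter} is a function $\theta$ from the types to $\{1,2,\ldots,\omega\}$. It is \emph{modal} if $\theta(A)=\omega$ for all regular $A$. The \emph{variables of $\lth$} are the $v^A_i$ with $i<\theta(A)$. The \emph{terms of $\lth$} are built from these and the constants by well-typed application and by abstraction $\lambda x.L$, where $x$ is a variable of $\lth$ and $L$ has regular type.
\end{defi}

We write $\lt_n$ and $\lom$ for the systems given by the modal parameters with constant value $n$ and $\omega$ on the state types. We write $\theta^+$ for the modal parameter which agrees with $\theta$ on the state types. A term is \emph{regular} if its type is. Since a state type is never a codomain, a term of state type is a variable or a constant. The letters $u,v,w$ are reserved for state variables, and $s$ for terms of state type. For any variable $x$ of type $A$, we put
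\[
\bar x\equiv\begin{cases}x&\text{if $x$ is a variable of $\lth$,}\\ v_0^A&\text{otherwise.}\end{cases}
\]

The system $\lt$ has the same atomic types and constants, but has all the simple types over these atoms, with infinitely many variables of each. When comparing it with $\lom$, we call the types of $\lom$ \emph{modal types}. The terms of $\lom$ are exactly the terms of $\lt$ all of whose subterms have modal types.

\subsection{Reductions and equalities}

Since names of bound variables matter here, we do not identify $\alpha$-equivalent terms. The sign $\equiv$ denotes literal identity, and $L[x:=N]$ is the result of literally replacing the free occurrences of $x$ in $L$ by $N$. As usual, $N$ is \emph{free for $x$ in $L$} if no free occurrence of $x$ in $L$ is in the scope of a binder for a free variable of~$N$. The rules of $\lth$ are these:
\begin{itemize}[leftmargin=3em]
\item[($\alpha$)] $P\to P^\pi$, where $\pi$ is a type-preserving permutation of the variables of $\lth$ which fixes the free variables of $P$, and which is applied to all occurrences, including binders.
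\item[($\beta_0$)] $(\lambda x.L)N\to L[x:=N]$, where $N$ is free for $x$ in $L$.
\item[($\beta$)] $(\lambda\vec z.\lambda x.L)\vec MN\to(\lambda\vec z.L[x:=N])\vec M$, where $\vec z$ and $\vec M$ have the same length, the variables $\vec z,x$ are distinct, none of $\vec z$ is free in $N$, and $N$ is free for $x$ in $L$.
\item[($\eta$)] $\lambda x.Px\to P$, where $x$ is not free in $P$.
\end{itemize}

\begin{defi}[Provable equality]
A \emph{context} $\cC[\ ]$ is a term with one hole; filling the hole may capture variables. Let $\gamma$ be a list of rules and $E$ a set of equations. We write $\lth\vdash_{\gamma,E}M=N$ if there is a \emph{conversion} from $M$ to $N$: a finite chain of terms of $\lth$ in which each adjacent pair is, in one order or the other, $\cC[P],\cC[Q]$ with $(P,Q)$ an instance of $\alpha$, an instance of a rule in $\gamma$, or a member of $E$. We omit $E$ when it is empty. \emph{Weak} equality $\vdash_{w\beta}$ is defined like $\vdash_\beta$, except that in a $\beta$-step the hole may not lie under an abstraction.
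\end{defi}

Unless otherwise stated, $\to$ denotes one $\beta_0$-step in some context and $\red$ a finite sequence of them. We often use the fact that a variable is free for itself, so that $(\lambda\vec z.P)\vec z\red P$.

In $\lom$ and $\lt$ everything is standard. The rule $\alpha$ generates the usual $\alpha$-equivalence (cf.\ \cite{GP02}), which is also generated by the \emph{renamings} $\lambda x.L\to\lambda z.L[x:=z]$ with $z$ not occurring in $\lambda x.L$. Both $\beta$ and $\beta_0$ generate the usual $\beta$-equality, since with capture-avoiding substitution both sides of ($\beta$) reduce to $L[\vec z:=\vec M,x:=N]$. We use normalization and Church--Rosser for $\lt$, for which see \cite{BDS13}. For general $\theta$ we need two simple observations.

\begin{lem}[$\alpha$-equivalence does not depend on the parameter]\label{lem:alpha}
If two terms of $\lth$ are $\alpha$-equivalent in the usual sense, then they are connected by $\alpha$-steps in $\lth$.
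\end{lem}
\begin{proof}
We use induction on length. The only case of interest is that of $\lambda x.P$ and $\lambda z.Q$. These have the same free variables, so neither $x$ nor $z$ is free in them. Hence an $\alpha$-step with the transposition of $x$ and $z$ brings us to the case $x\equiv z$. Then $P$ and $Q$ are $\alpha$-equivalent, and the induction hypothesis applies.
\end{proof}

\begin{lem}[Closing an equation]\label{lem:closing}
Let $P,Q$ be regular terms of $\lth$ of the same type, and let $\vec z$ list their free variables. Then each of $P=Q$ and $\lambda\vec z.P=\lambda\vec z.Q$ is provable from the other in $\lth$ using $\beta_0$.
\end{lem}
\begin{proof}
In one direction abstract over $\vec z$, and in the other apply both sides to $\vec z$.
\end{proof}

\subsection{Semantics}

A \emph{frame} $\cM$ assigns to each type $A$ a non-empty set $\cM(A)$, in such a way that $\cM(A\to B)$ is a set of functions from $\cM(A)$ to $\cM(B)$. It is \emph{decorated} if it also interprets the constants. The denotation $\db P_\rho$ under an assignment $\rho$ is given by the usual clauses, with $\db{\lambda x.L}_\rho$ being the function $d\mapsto\db L_{\rho[x:=d]}$. The denotation of $P$ is \emph{well-defined} if these clauses yield an element of the frame for every subterm of $P$ and every assignment. A \emph{model of $\lth$} is a decorated frame in which all terms of $\lth$ have well-defined denotations. An equation \emph{holds} in a model if its sides agree under all assignments. We use the following form of soundness:

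\begin{prop}[{\cite[\S3.2]{Wal26}}]\label{prop:sound}
Suppose that a term $P$ of $\lom$ reduces to $Q$ by $\alpha$-, $\beta$- and $\eta$-steps. If the denotation of $P$ is well-defined in a decorated frame, then so is that of $Q$, and the two agree under all assignments.
\end{prop}

\section{Eliminating state variables}\label{sec:state}

Throughout this section $\theta$ is modal, so that fresh regular variables are always available.

\subsection{An example}

We begin with the equation which Walsh proposes as a possible counterexample to conservation \cite[\S4.5]{Wal26}. It is not needed later, but it shows the method.

\begin{exa}[Exchanging two state arguments twice]
Work in $\lt_1$. Let $v$ have state type $S$, and let $f$ be a variable of type $S\to S\to C$. Put
\[
\ev(v)\equiv\lambda U.Uv,\qquad G\equiv\lambda V.\lambda v.V(fv),\qquad \mathsf X\equiv\lambda f.\lambda v.G\,\ev(v),
\]
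where $U:S\to C$ and $V:(S\to C)\to C$. The term $\mathsf X$ denotes the operation of exchanging the arguments of $f$, and the question is whether $\lt_1$ proves $\mathsf X(\mathsf Xf)=f$. We have $\mathsf X(\mathsf Xf)\red\lambda v.R$, where $R\equiv(\lambda V.\lambda v.V(G\,\ev(v)))\,\ev(v)$, and no redex of $R$ can be contracted. But with $J\equiv\lambda g.\lambda v.g\,\ev(v)$ we can move $V$ out from under the inner binder:
\begin{align*}
R&\twoheadleftarrow\big(\lambda V.J(\lambda Z.V(GZ))\big)\,\ev(v)\red J(\lambda Z.GZv)\red J(\lambda Z.Z(fv))\\
&\leftarrow\big(\lambda p.J(\lambda Z.Zp)\big)(fv)\red(\lambda p.\lambda v.pv)(fv)\to_\eta(\lambda p.p)(fv)\to fv.
\end{align*}
Hence $\lt_1\vdash_{\beta_0\eta}\mathsf X(\mathsf Xf)=\lambda v.fv=f$.
\end{exa}

\subsection{The translation}

Fix a finite set $\cV$ of variables of $\lom$ and a finite list $C_1,\ldots,C_k$ of regular types. A term of $\lom$ is \emph{admissible} if all its variables are in $\cV$, and each of its subterms of the form $Ps$, with $s$ of state type, has one of the types $C_i$. Any finitely many terms are admissible for a suitable choice of these data.

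For a term $s$ of state type $S$, put
\[
\ev_i(s)\equiv\lambda U.Us\;:\;(S\to C_i)\to C_i,
\]
and let $\evv(s)$ be the sequence $\ev_1(s),\ldots,\ev_k(s)$. Note that $\ev_i(s)P\to Ps$ for every $P$ of type $S\to C_i$. For each state variable $w\in\cV$, choose regular variables $\vec e_w=e_w^1,\ldots,e_w^k$ with the same types as $\evv(w)$. All these variables are to be distinct and outside $\cV$. For regular $Q$, put
\[
\lett_w(Q)\equiv(\lambda\vec e_w.Q)\,\evv(\bar w).
\]

\begin{defi}[Translation from $\lom$ to $\lth$]
For admissible regular $P$, define a term $P^*$ of $\lth$ of the same type as follows. Regular variables and regular constants are unchanged, and
\begin{align*}
(PQ)^*&\equiv P^*Q^*&&\text{if $Q$ is regular,}\\
(Pc)^*&\equiv P^*c&&\text{if $c$ is a constant of state type,}\\
(Pw)^*&\equiv e_w^i\,P^*&&\text{if $w$ is a state variable and $Pw$ has type $C_i$,}\\
(\lambda x.L)^*&\equiv\lambda x.L^*&&\text{if $x$ is a regular variable,}\\
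(\lambda w.L)^*&\equiv\lambda\bar w.\lett_w(L^*)&&\text{if $w$ is a state variable.}
\end{align*}
(If the list $C_1,\ldots,C_k$ has repetitions, take the least $i$.)
\end{defi}

The following facts are immediate by induction on $P$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} No state variable is free in $P^*$. The free occurrences of variables in $P^*$ correspond to those in $P$: a regular variable corresponds to itself, and a state variable $w$ to one of the~$e_w^i$.
\item\label{F2} The variables bound above such an occurrence in $P^*$ are the regular variables bound above the corresponding occurrence in $P$, together with $\bar u$ and $\vec e_u$ for each state variable $u$ bound above it in $P$.
\end{enumerate}

\begin{lem}[Substitution]\label{lem:subst}
Let $L,N$ be admissible regular terms, and let $x,w,u\in\cV$.
\begin{enumerate}[leftmargin=*]
\item If $N$ is free for the regular variable $x$ in $L$, then $N^*$ is free for $x$ in $L^*$, and $(L[x:=N])^*\equiv L^*[x:=N^*]$.
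\item If $u$ is free for $w$ in $L$, then $(\lambda\vec e_w.L^*)\,\vec e_u\red L^*[\vec e_w:=\vec e_u]\equiv(L[w:=u])^*$.
\item If $c$ is a constant of the same state type as $w$, then $(\lambda\vec e_w.L^*)\,\evv(c)\red(L[w:=c])^*$.
\end{enumerate}
\end{lem}
\begin{proof}
The identities in (1) and (2) are immediate inductions on $L$, so the point is that no capture occurs. For (1), consider the binders above a free occurrence of $x$ in $L^*$, as listed in~\ref{F2}. A regular variable bound above $x$ in $L$ is not free in $N$, hence not in $N^*$. A state variable $u$ bound above $x$ in $L$ is not free in $N$, so none of $\vec e_u$ is free in $N^*$. And $\bar u$ is not free in $N^*$ by~\ref{F1}. For (2), no free occurrence of $w$ in $L$ lies under $\lambda u$, so no free occurrence of $e_w^i$ in $L^*$ lies under $\lambda\vec e_u$. For (3), the terms $\ev_i(c)$ are closed and so may be substituted. Each application $e_w^iQ$ with $e_w^i$ free then takes the form $\ev_i(c)Q'$, which we contract to $Q'c$.
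\end{proof}

\begin{lem}[Recovery]\label{lem:recovery}
If $P$ is a closed admissible term of $\lth$ of regular type, then $P^*\red P$ in $\lth$.
\end{lem}
\begin{proof}
Let $P$ be any admissible regular term of $\lth$, so that $\bar u\equiv u$ for all its state variables. By \ref{F2}, no free occurrence of $e_w^i$ in $P^*$ lies under $\lambda w$. Hence $\ev_i(w)$ is free for $e_w^i$ in $P^*$. Let $P^\circ$ be the result of making all these substitutions in $P^*$. We show by induction that $P^\circ\red P$, which suffices since $P^\circ\equiv P^*$ for closed $P$. Only two cases are not immediate. First,
\[
(Qw)^\circ\equiv\ev_i(w)\,Q^\circ\to Q^\circ w\red Qw.
\]
Second, $(\lambda w.L)^\circ\equiv\lambda w.(\lambda\vec e_w.L')\,\evv(w)$, where $L'$ is $L^*$ with the substitutions made for all the variables other than $\vec e_w$. Those substitutions put no occurrence of $\vec e_w$ under a new binder. So this term reduces to $\lambda w.L^\circ$, and then to $\lambda w.L$.
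\end{proof}

\subsection{Transfer under binders}

The translation of a redex $(\lambda w.L)u$ has the variable $e_u^i$ at its head, and so is not a redex. It would become one if we could substitute $\evv(\bar u)$ for $\vec e_u$, but there may be binders for $\bar u$ in the way. The next lemma gets around them.

\begin{lem}[Transfer]\label{lem:transfer}
Work in $\lth$. Let $\vec e=e^1,\ldots,e^k$ be distinct regular variables, and let $\vec Q$ be terms of the same types with no free regular variables. Let $H_1,H_2$ be terms of the same regular type whose free variables are among $\vec e$, and suppose that each $Q_i$ is free for $e^i$ in both. Let $\cD[\ ]$ be a context of regular type, with a hole of the type of the $H_j$, in which none of $\vec e$ is bound above the hole. If
\[
\lth\vdash_{\beta_0}H_1[\vec e:=\vec Q]=H_2[\vec e:=\vec Q],
\]
then $\lth\vdash_{\beta_0}(\lambda\vec e.\cD[H_1])\,\vec Q=(\lambda\vec e.\cD[H_2])\,\vec Q$.
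\end{lem}
\begin{proof}
Let $h$ be a fresh variable and put $G\equiv\lambda\vec e.\lambda h.\cD[h]$. By the hypotheses on $\cD$ and on the free variables of $H_j$, the term $H_j$ is free for $h$ in $\cD[h]$. So $G\,\vec e\,H_j\red(\lambda h.\cD[h])H_j\to\cD[H_j]$. Hence for $j=1,2$,
\[
(\lambda\vec e.\cD[H_j])\,\vec Q\;\twoheadleftarrow\;(\lambda\vec e.\,G\,\vec e\,H_j)\,\vec Q\;\red\;G\,\vec Q\,\big(H_j[\vec e:=\vec Q]\big).
\]
The reductions on the right are legal because none of $\vec e$ is free in $G$ or in $\vec Q$, and $Q_i$ is free for $e^i$ in $H_j$. The two terms on the right are provably equal by hypothesis.
\end{proof}

\begin{lem}[Simulating a state redex]\label{lem:stateredex}
Work in $\lth$. Let $u\in\cV$ be a state variable, and let $v$ be a variable of $\lth$ of the same type. Let $F$ be a term with no free state variables such that $F\vec e_u$ has type $C_i$. Let $\cD[\ ]$ be a context of regular type, with a hole of type $C_i$, in which none of $\vec e_u$ is bound above the hole. Then
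\[
\lth\vdash_{\beta_0}\lett_u\big(\cD[\,e_u^i(\lambda v.F\,\evv(v))\,]\big)=\lett_u\big(\cD[\,F\vec e_u\,]\big).
\]
\end{lem}
\begin{proof}
Let $f$ be a fresh variable of the type of $F$, and put
\[
H_1\equiv\lambda f.\,e_u^i(\lambda v.f\,\evv(v)),\qquad H_2\equiv\lambda f.\,f\vec e_u.
\]
Since $v$ is not free in $F$, the terms $H_1F$ and $H_2F$ contract to the two terms placed in $\cD$ in the statement. So it suffices to apply Lemma~\ref{lem:transfer} to the context $\cD[\,[\ ]F\,]$, with $\vec Q=\evv(\bar u)$. In $H_1$ and $H_2$ the only binder above an occurrence of $\vec e_u$ is $\lambda f$, so the substitutions are free. Finally,
\begin{align*}
H_1[\vec e_u:=\vec Q]&\equiv\lambda f.\,\ev_i(\bar u)(\lambda v.f\,\evv(v))\to\lambda f.\,(\lambda v.f\,\evv(v))\,\bar u\\
&\to\lambda f.\,f\,\evv(\bar u)\equiv H_2[\vec e_u:=\vec Q].\qedhere
\end{align*}
\end{proof}

\subsection{Conservation for modal parameters}

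\begin{prop}[Conservation of $\lom$ over $\lth$ for modal $\theta$]\label{prop:state}
Let $\theta$ be modal and let $\gamma$ be $\beta_0$ or $\beta_0\eta$. Suppose that $M,N$ and the sides of the equations in $E$ are closed regular terms of~$\lth$. If $\lom\vdash_{\gamma,E}M=N$, then $\lth\vdash_{\gamma,E}M=N$.
\end{prop}
\begin{proof}
Write $P\sim Q$ for $\lth\vdash_{\gamma,E}P=Q$. Fix a conversion from $M$ to $N$ in $\lom$ whose $\alpha$-steps are renamings, and choose $\cV$ and $C_1,\ldots,C_k$ so that all its terms are admissible. Let $w_1,\ldots,w_r$ be the state variables in $\cV$. For each term $R$ of the conversion, put
\[
\langle R\rangle\equiv\lett_{w_1}(\cdots\lett_{w_r}(R^*)\cdots).
\]
Since $M^*$ is closed, $\langle M\rangle\red M^*$, and $M^*\red M$ by Lemma~\ref{lem:recovery}. The same holds for $N$. So it suffices to show that $\langle\cC[P]\rangle\sim\langle\cC[Q]\rangle$ for each step of the conversion. Here $P$ and $Q$ are regular, and the translation is compositional. Hence there is a context $\cC'$ of $\lth$ with $\langle\cC[P]\rangle\equiv\cC'[P^*]$ and $\langle\cC[Q]\rangle\equiv\cC'[Q^*]$. In all cases but the last we show that $P^*\sim Q^*$.

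\emph{Case 1: $P=Q$ is in $E$.} Then $P^*\sim P\sim Q\sim Q^*$ by Lemma~\ref{lem:recovery}.

\emph{Case 2: a renaming.} If the bound variable is regular, then $P^*$ and $Q^*$ are $\alpha$-equivalent by Lemma~\ref{lem:subst}(1). Otherwise $P\equiv\lambda w.L$ and $Q\equiv\lambda u.L[w:=u]$, where $u$ does not occur in $P$. By Lemma~\ref{lem:subst}(2), the terms $\lambda\vec e_w.L^*$ and $\lambda\vec e_u.(L[w:=u])^*$ are $\alpha$-equivalent. They have no free state variables, so again $P^*$ and $Q^*$ are $\alpha$-equivalent. Now use Lemma~\ref{lem:alpha}.

\emph{Case 3: an $\eta$-step.} If $P\equiv\lambda x.Qx$ with $x$ regular, then $P^*\equiv\lambda x.Q^*x\to_\eta Q^*$. If $P\equiv\lambda w.Qw$, then none of $\bar w,\vec e_w$ is free in $Q^*$, and so
\[
P^*\equiv\lambda\bar w.(\lambda\vec e_w.\,e_w^iQ^*)\,\evv(\bar w)\red\lambda\bar w.\,\ev_i(\bar w)\,Q^*\to\lambda\bar w.\,Q^*\bar w\to_\eta Q^*.
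\]
This is the only case in which $\eta$ is used.

\emph{Case 4: a $\beta_0$-step with a regular argument.} Then $P^*\to Q^*$ by Lemma~\ref{lem:subst}(1).

\emph{Case 5: $P\equiv(\lambda w.L)c$ and $Q\equiv L[w:=c]$, with $c$ a constant.} Since $\bar w$ is not free in $L^*$, we have $P^*\to(\lambda\vec e_w.L^*)\,\evv(c)$, and this reduces to $Q^*$ by Lemma~\ref{lem:subst}(3).

\emph{Case 6: $P\equiv(\lambda w.L)u$ and $Q\equiv L[w:=u]$, with $u$ a variable free for $w$ in $L$.} Put $F\equiv\lambda\vec e_w.L^*$, which has no free state variables. Then
\[
P^*\equiv e_u^i(\lambda\bar w.F\,\evv(\bar w))\qquad\text{and}\qquad F\vec e_u\red Q^*,
\]
the latter by Lemma~\ref{lem:subst}(2). Every binder for one of $\vec e_u$ in $\cC'$ belongs to a $\lett_u$. By the definition of $\langle\,\cdot\,\rangle$, at least one $\lett_u$ encloses the hole. Taking the innermost, we can write $\cC'[\ ]\equiv\cC''[\lett_u(\cD[\ ])]$, where none of $\vec e_u$ is bound above the hole of $\cD$. By Lemma~\ref{lem:stateredex}, $\cC'[P^*]\sim\cC'[F\vec e_u]\sim\cC'[Q^*]$.
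\end{proof}

\section{Eliminating regular variables}\label{sec:regular}

Now let $\theta$ be any parameter. We pass from $\lpl$ to $\lth$ by giving each regular variable a type of its own.

\subsection{The translation}

Fix a finite set $\cV$ of regular variables. In this section a term of $\lpl$ is \emph{admissible} if all its regular variables are in $\cV$. Choose pairwise distinct regular types $Y_x$, for $x\in\cV$, each longer than the type of every member of $\cV$. For $x\in\cV$ of type $A$, let $\mathsf I_x$ be the closed term $\lambda v_0^{Y_x}.v_0^{Y_x}$, and put
\[
y_x\equiv v_0^{Y_x\to Y_x},\qquad \hat x\equiv v_0^{(Y_x\to Y_x)\to A}.
\]
These are variables of $\lth$. By comparing types, one sees that all the $y_x$ and $\hat x$ are distinct from one another, and from $z$ and $\bar z$ for every $z\in\cV$.

\begin{defi}[Translation from $\lpl$ to $\lth$]
For admissible $P$, define a term $P^\dagger$ of $\lth$ of the same type as follows. Constants and state variables are unchanged, $(PQ)^\dagger\equiv P^\dagger Q^\dagger$, and $(\lambda w.L)^\dagger\equiv\lambda w.L^\dagger$ for state variables $w$. For $x\in\cV$,
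\[
x^\dagger\equiv\hat x\,\mathsf I_x,\qquad(\lambda x.L)^\dagger\equiv\lambda\bar x.(\lambda\hat x.L^\dagger)(\lambda y_x.\bar x).
\]
\end{defi}

Again two facts are immediate by induction.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} The free occurrences of variables in $P^\dagger$ correspond to those in $P$: a state variable corresponds to itself, and a regular variable $x$ to $\hat x$. In particular no $\bar x$ or $y_x$, for $x\in\cV$, is free in $P^\dagger$.
\item\label{G2} The variables bound above such an occurrence in $P^\dagger$ are the state variables bound above the corresponding occurrence in $P$, together with $\bar z$ and $\hat z$ for each regular variable $z$ bound above it in $P$.
\end{enumerate}

\begin{lem}[Substitution and recovery]\label{lem:dagger}
Let $L,N,P$ be admissible.
\begin{enumerate}[leftmargin=*]
\item If $N$ is free for $x\in\cV$ in $L$, then $(\lambda\hat x.L^\dagger)(\lambda y_x.N^\dagger)\red(L[x:=N])^\dagger$.
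\item If $s$ is free for $w$ in $L$, then $s$ is free for $w$ in $L^\dagger$, and $(L[w:=s])^\dagger\equiv L^\dagger[w:=s]$.
\item If $P$ is a closed term of $\lth$, then $P^\dagger\red P$ in $\lth$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), facts \ref{G1} and \ref{G2} show that no variable bound above a free occurrence of $\hat x$ in $L^\dagger$ is free in $N^\dagger$. So we may contract the redex. Each subterm $\hat x\,\mathsf I_x$ with $\hat x$ free becomes $(\lambda y_x.N^\dagger)\mathsf I_x$, which contracts to $N^\dagger$. The result is $(L[x:=N])^\dagger$. Part (2) is immediate from \ref{G2}.

For (3), let $P$ be any admissible term of $\lth$, so that $\bar z\equiv z$ for all its variables. By \ref{G2}, $\lambda y_x.x$ is free for $\hat x$ in $P^\dagger$. Let $P^\circ$ be the result of making all these substitutions in $P^\dagger$. We show by induction that $P^\circ\red P$. For a regular variable, $x^\circ\equiv(\lambda y_x.x)\mathsf I_x\to x$. For an abstraction over one, $(\lambda x.L)^\circ\equiv\lambda x.(\lambda\hat x.L')(\lambda y_x.x)$, where $L'$ is $L^\dagger$ with the substitutions made for all the variables other than $\hat x$. This contracts to $\lambda x.L^\circ$, which reduces to $\lambda x.L$. The other cases are immediate. For closed $P$ we have $P^\circ\equiv P^\dagger$.
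\end{proof}

\subsection{Conservation for arbitrary parameters}

\begin{prop}[Conservation of $\lpl$ over $\lth$]\label{prop:regular}
Let $\theta$ be any parameter and let $\gamma$ be $\beta_0$ or $\beta_0\eta$. Suppose that $M,N$ and the sides of the equations in $E$ are closed regular terms of $\lth$. If $\lpl\vdash_{\gamma,E}M=N$, then $\lth\vdash_{\gamma,E}M=N$.
\end{prop}
\begin{proof}
Write $P\sim Q$ for $\lth\vdash_{\gamma,E}P=Q$, and fix a conversion from $M$ to $N$ in $\lpl$. The permutation in an $\alpha$-step is a product of one which moves only state variables and one which moves only regular variables. A step $P\to P^\pi$ of the second kind can be replaced by renamings of regular variables: rename the bound regular variables of both $P$ and $P^\pi$ to the same distinct fresh variables. So we may assume that each $\alpha$-step either permutes only state variables or is a renaming of a regular variable. Let $\cV$ be the set of regular variables in the conversion. The translation is compositional, and $M^\dagger\sim M$ and $N^\dagger\sim N$ by Lemma~\ref{lem:dagger}(3). So it suffices to show that $P^\dagger\sim Q^\dagger$ for each instance $(P,Q)$ of a rule or equation that is used.

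For equations in $E$ this follows from Lemma~\ref{lem:dagger}(3). A permutation of state variables commutes with the translation. A $\beta_0$-step or $\eta$-step on a state variable translates to a step of the same kind, by Lemma~\ref{lem:dagger}(2) and \ref{G1}. There remain the three kinds of step on a regular variable $x$.

\emph{A $\beta_0$-step.} Let $P\equiv(\lambda x.L)R$. By \ref{G1}, $\bar x$ is not free in $L^\dagger$ and $y_x$ is not free in $R^\dagger$. So $P^\dagger\to(\lambda\hat x.L^\dagger)(\lambda y_x.R^\dagger)$, which reduces to $Q^\dagger$ by Lemma~\ref{lem:dagger}(1).

\emph{An $\eta$-step.} Let $P\equiv\lambda x.Qx$. Neither $\hat x$ nor $\bar x$ is free in $Q^\dagger$, so
\[
P^\dagger\equiv\lambda\bar x.\big(\lambda\hat x.\,Q^\dagger(\hat x\,\mathsf I_x)\big)(\lambda y_x.\bar x)\red\lambda\bar x.\,Q^\dagger\bar x\to_\eta Q^\dagger.
\]

\emph{A renaming.} Let $P\equiv\lambda x.L$ and $Q\equiv\lambda z.L[x:=z]$, where $z$ does not occur in $P$. By Lemma~\ref{lem:dagger}(1), applied to the term $z$,
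\begin{align*}
Q^\dagger&\twoheadleftarrow\lambda\bar z.\big(\lambda\hat z.(\lambda\hat x.L^\dagger)(\lambda y_x.\,\hat z\,\mathsf I_z)\big)(\lambda y_z.\bar z)\\
&\to\lambda\bar z.(\lambda\hat x.L^\dagger)\big(\lambda y_x.(\lambda y_z.\bar z)\,\mathsf I_z\big)\to\lambda\bar z.(\lambda\hat x.L^\dagger)(\lambda y_x.\bar z).
\end{align*}
Neither $\bar x$ nor $\bar z$ is free in $L^\dagger$, so the last term is $\alpha$-equivalent to $P^\dagger$. Now use Lemma~\ref{lem:alpha}.
\end{proof}

\section{Conservation, expressibility and completeness}\label{sec:main}

\subsection{Conservation}

It remains to pass from $\lt$ to $\lom$. When $E$ is empty and $\gamma$ includes $\eta$, the next proposition is \cite[Theorem 1.3]{Wal26}. We add a normalization argument to deal with $E$. Recall the subformula property: in a $\beta$-normal term, the type of each subterm is a subformula of the type of the whole term, or of the type of one of its free variables or constants. The modal types are closed under subformulas. So a $\beta$-normal term of $\lt$ of modal type, whose free variables have modal types, is a term of $\lom$.

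\begin{prop}[Conservation of $\lt$ over $\lom$]\label{prop:lt}
Let $\gamma$ be $\beta_0$ or $\beta_0\eta$. Let $M,N$ be terms of $\lom$, and let $E$ be a set of equations between closed regular terms of $\lom$. If $\lt\vdash_{\gamma,E}M=N$, then $\lom\vdash_{\gamma,E}M=N$. If moreover $M,N$ have state type, then $M\equiv N$.
\end{prop}
\begin{proof}
Write $=_\gamma$ for provable equality in $\lt$ without $E$. If $P$ is closed, then $\cC[P]=_\gamma(\lambda h.\cC[h])P$ for fresh $h$. So a conversion with $m$ steps from $E$ yields terms $F_1,\ldots,F_m$ of $\lt$ and equations $P_j=Q_j$, each in $E$ up to symmetry, such that
\begin{equation}\label{eq:chain}
M=_\gamma F_1P_1,\qquad F_jQ_j=_\gamma F_{j+1}P_{j+1}\quad(1\leq j<m),\qquad F_mQ_m=_\gamma N.
\end{equation}
When $m=0$, read this as $M=_\gamma N$. Each simple type has a term $\lambda\vec z.x$ whose only free variable $x$ is of atomic, hence modal, type. Substitute such terms, avoiding capture, for the free variables of non-modal type. This preserves \eqref{eq:chain} and does not affect $M,N,P_j,Q_j$. So we may assume that the free variables of each $F_j$ have modal types, and also that each $F_j$ is $\beta$-normal.

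Suppose that $M,N$ are regular. Then each $F_j$ has modal type, and so is a term of $\lom$. By Church--Rosser, the two sides of each equality in \eqref{eq:chain} have a common reduct. Reducts of terms of $\lom$ are terms of $\lom$, so these equalities are provable in $\lom$. Hence $\lom\vdash_{\gamma,E}M=N$.

Suppose instead that $M,N$ have a state type $S$. For a fresh variable $h$, the head of the normal form of $F_jh$ has a modal type which ends in $S$. The only such type is $S$ itself. So this normal form is a variable or constant of type $S$, and does not contain $h$. Hence $F_jP_j=_\gamma F_jQ_j$ for all $j$, and $M=_\gamma N$. As $M,N$ are variables or constants, $M\equiv N$.
\end{proof}

\conservation*
\begin{proof}
The implications from right to left are trivial. Let $\gamma$ be $\beta_0$ or $\beta_0\eta$. Since $\beta$ and $\beta_0$ generate the same equality in $\lt$, it suffices to show that $\lt\vdash_{\gamma,E}M=N$ implies $\lth\vdash_{\gamma,E}M=N$. By Lemma~\ref{lem:closing} we may assume that the equations in $E$ are closed. If $M,N$ have state type, then $M\equiv N$ by Proposition~\ref{prop:lt}. Otherwise we may assume that $M,N$ are closed too. Then the equation is provable in $\lom$ by Proposition~\ref{prop:lt}, in $\lpl$ by Proposition~\ref{prop:state}, and in $\lth$ by Proposition~\ref{prop:regular}.
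\end{proof}

In particular, $\beta$-equality and $\beta\eta$-equality in $\lth$ are decidable: one compares normal forms in~$\lt$.

\subsection{Expressibility}

\expressibility*
\begin{proof}
If $N$ has state type, then its normal form is a variable or a constant, as in the proof of Proposition~\ref{prop:lt}, and we take this as $M$. Otherwise let $\vec z$ list the free variables of $N$, and let $P$ be the $\beta$-normal form of $\lambda\vec z.N$. This is a closed term of $\lom$. Form the closed term $P^*$ of $\lpl$, and then the closed term $(P^*)^\dagger$ of $\lth$.

The parameter enters the two translations only through the names $\bar w$ and $\bar x$ of bound variables. By \ref{F1} and \ref{G1}, changing these names gives an $\alpha$-equivalent term. So Lemma~\ref{lem:recovery}, applied to the parameter of $\lom$, gives $\lom\vdash_\beta P^*=P$. Likewise Lemma~\ref{lem:dagger}(3), applied to $\theta^+$, gives $\lom\vdash_\beta(P^*)^\dagger=P^*$. Hence we may take $M\equiv(P^*)^\dagger\vec z$.
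\end{proof}

\subsection{Completeness}

For modal parameters, the following is \cite[Theorem 1.1]{Wal26}.

\begin{prop}[Models do not depend on the parameter]\label{prop:models}
For every parameter $\theta$, the systems $\lth$ and $\lom$ have the same models.
\end{prop}
\begin{proof}
Every model of $\lom$ is a model of $\lth$. By Walsh's theorem, it remains to show that a model $\cM$ of $\lth$ is a model of $\lpl$. Fix $\cV$ as in \S\ref{sec:regular}. Say that an assignment $\sigma$ for $\lth$ \emph{codes} an assignment $\rho$ for $\lpl$ if they agree on state variables and, for each $x\in\cV$, $\sigma(\hat x)$ is the constant function with value $\rho(x)$. These constant functions are denotations of $\lambda y_x.\bar x$, so they lie in $\cM$, and every $\rho$ has a code.

We show by induction on admissible $P$ that $\db P_\rho$ is defined and equal to $\db{P^\dagger}_\sigma$ whenever $\sigma$ codes $\rho$. Variables, constants and applications are immediate. If $P$ is $\lambda x.L$, with $x$ of either kind, then $\db{P^\dagger}_\sigma$ is an element of $\cM$ which sends each $d$ to $\db{L^\dagger}_{\sigma'}$, for some $\sigma'$ coding $\rho[x:=d]$. By the induction hypothesis it is the function $d\mapsto\db L_{\rho[x:=d]}$, as required.
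\end{proof}

\completeness*
\begin{proof}
The forward direction follows from Propositions~\ref{prop:models} and~\ref{prop:sound}, since holding in a model is preserved by contexts. For the converse we use the standard open term model construction for $\lt$: the terms of $\lt$ modulo $\vdash_{\beta\eta,E}$ form, up to isomorphism, a Henkin model in which an equation holds iff it is provable in $\lt$ from $E$.\footnote{See \cite{Fri75}, \cite[\S3.2]{BDS13}, or \cite[\S4.5]{Mit96}.} Its restriction to the modal types is a model of $\lth$ in which $E$ holds. If $M=N$ holds there, then $\lt\vdash_{\beta\eta,E}M=N$, and we are done by Theorem~\ref{thm:conservation}.
\end{proof}

\begin{rem}[Montague's notation]
Consider $\lt_1$ with one state type and no constants of that type. Write ${}^\wedge P$ for $\lambda v.P$ and ${}^\vee P$ for $Pv$, and call $P$ modally closed if $v$ is not free in it. At the state type, $\beta_0$ says that ${}^{\vee\wedge}P=P$, and $\eta$ says that ${}^{\wedge\vee}P=P$ for modally closed $P$. At regular types, $\beta_0$ is the traditional restricted lambda conversion, in which only a modally closed term may be substituted into the scope of ${}^\wedge$. So Theorem~\ref{thm:completeness} says that these traditional rules, with $\alpha$ and $\eta$ at regular types, are complete for the lambda fragment of intensional logic.
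\end{rem}

\section{Combinatory logic}\label{sec:combinatory}

We use the following combinators, in which $v$ has a state type $S$:
\begin{align*}
\mathsf K&\equiv\lambda x.\lambda y.x&&:\;A\to Z\to A,\\
\mathsf S&\equiv\lambda x.\lambda y.\lambda z.xz(yz)&&:\;(Z\to A\to B)\to(Z\to A)\to Z\to B,\\
\mathsf T_{S,B}&\equiv\lambda v.\lambda U.Uv&&:\;S\to(S\to B)\to B,\\
\mathsf W_{S,B}&\equiv\lambda x.\lambda v.xvv&&:\;(S\to S\to B)\to S\to B,\\
\mathsf C_{S,S,B}&\equiv\lambda x.\lambda v.\lambda w.xwv&&:\;(S\to S\to B)\to S\to S\to B.
\end{align*}
Here $A,B$ are regular and $Z$ is any type. All but the last are available in $\lth$ for every modal~$\theta$. An \emph{$\mathsf{SKT}$-term} is built by application from variables, constants and instances of $\mathsf S,\mathsf K,\mathsf T$, and similarly for \emph{$\mathsf{SK}$-terms}. Walsh's question is whether each of his combinators, which include $\mathsf W$ and $\mathsf C$, is a $\beta$-reduct of an $\mathsf{SK}$-term. Part (3) below shows that the answer is negative whenever there is a state type.\footnote{For fixed $S$, the combinators $\mathsf K$ and $\mathsf S$ make $S\to(-)$ an applicative functor in the sense of McBride and Paterson \cite{MP08}, while $\mathsf W$ is the multiplication of the corresponding monad. The frame used in part (3) exploits the gap between these two notions.}

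\bases*
\begin{proof}
For (1), let $\red$ allow $\alpha$-steps as well. Let $z$ be a variable of $\lth$. Name the last bound variable of $\mathsf K$ or $\mathsf S$ by $z$, and name the others, which are regular, by fresh variables. We then have
\begin{equation}\label{eq:KS}
\mathsf KP\red\lambda z.P\quad\text{if $z$ is not free in $P$},\qquad\mathsf S(\lambda z.P)(\lambda z.Q)\red\lambda z.PQ\quad\text{if $Q$ is regular}.
\end{equation}
For each regular $\mathsf{SKT}$-term $M$, define an $\mathsf{SKT}$-term $[z]M$ by the first of these clauses that applies:
\begin{align*}
[z]M&\equiv\mathsf KM&&\text{if $z$ is not free in $M$,}\\
[z]z&\equiv\mathsf{SKK},\\
[z](PQ)&\equiv\mathsf S([z]P)([z]Q)&&\text{if $Q$ is regular,}\\
[z](Pz)&\equiv\mathsf{S}\,\mathsf T\,([z]P)&&\text{if $z$ has state type,}\\
[z](Ps)&\equiv\mathsf S(\mathsf K(\mathsf Ts))([z]P)&&\text{if $s$ has state type and $s\not\equiv z$.}
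\end{align*}
Its free variables are those of $\lambda z.M$. We claim that $[z]M\red\lambda z.M$, by induction on $M$. The first and third clauses follow from \eqref{eq:KS}. The second is the usual calculation, which involves only regular variables. In the last two clauses $M$ is $Ps$, with $s\equiv z$ in the fourth. In both, the first argument of $\mathsf S$ reduces to $\lambda z.\lambda U.Us$. So by \eqref{eq:KS},
\[
[z]M\red\lambda z.(\lambda U.Us)P\to\lambda z.Ps.
\]
Now (1) follows by induction on terms: if $L'\red L$ with $L'$ an $\mathsf{SKT}$-term, then $[z]L'\red\lambda z.L'\red\lambda z.L$.

For (2), by Proposition~\ref{prop:models} it suffices to treat $\lom$. If the instances of $\mathsf S,\mathsf K,\mathsf T$ have well-defined denotations, then so do all $\mathsf{SKT}$-terms, and hence all terms, by (1) and Proposition~\ref{prop:sound}. The converse is trivial.

For (3), call a function on $\mathbb N\times\mathbb N$ \emph{tame} if it is constant on all but finitely many of the columns $\{m\}\times\mathbb N$. Define a frame $\cM$ as follows. Each state type is interpreted by $\mathbb N\times\mathbb N$ and each basic entity type by $\{0,1\}$. The set $\cM(A\to B)$ consists of all functions from $\cM(A)$ to $\cM(B)$ if $A$ is regular, and of the tame ones if $A$ is a state type. Interpret the constants arbitrarily.

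In this frame, only an abstraction over a state variable can fail to denote. In $\mathsf K$ such an abstraction gives a constant function, which is tame. In $\mathsf S$ it gives $z\mapsto x(z)(y(z))$ with $x,y$ tame, and this is constant on each column on which both $x$ and $y$ are. So every $\mathsf{SK}$-term has a well-defined denotation.

Now define $d(m,n)(m',n')$ to be $1$ if $m'=m$ and $n'=0$, and to be $0$ otherwise. Each $d(m,n)$ is constant on all columns but one, and $d$ is constant on every column. So $d\in\cM(S\to S\to O)$. But each of the functions
\[
p\mapsto d(p)(p),\qquad p\mapsto\big(q\mapsto d(q)(p)\big),\qquad p\mapsto\big(U\mapsto U(p)\big)
\]
takes different values at $(m,0)$ and $(m,1)$ for every $m$; to see this for the last, take $U=d(m,0)$. None of them is tame, so $\mathsf W_{S,O}$, $\mathsf C_{S,S,O}$ and $\mathsf T_{S,O}$ do not have well-defined denotations. These three terms are $\beta\eta$-normal. By Church--Rosser, an $\mathsf{SK}$-term equal to one of them would reduce to it, contrary to Proposition~\ref{prop:sound}.
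\end{proof}

\section{The weak lambda calculus}\label{sec:weak}

Weak conversion\footnote{See \cite{CH98} for the untyped theory, and \cite[\S6]{Wal26} for the version used here.} cannot rearrange the body of an abstraction. To exploit this, we build a non-extensional interpretation in which an abstraction over a state remembers something of its environment.

\weakfailure*
\begin{proof}
Let $\theta(S)=n$, and let $v_0,\ldots,v_{n-1}$ be the variables of $\lth$ of type $S$. Let $O$ be a basic entity type. Take variables $x:O$ and $h:O\to O$, and a variable $a:S\to\cdots\to S\to O$ with $n$ arguments. Put $t\equiv av_0\cdots v_{n-1}$ and
\[
M\equiv(\lambda x.\lambda v_0.hx)\,t,\qquad N\equiv(\lambda x.\lambda v_0.x)(ht).
\]
In $\lom$, after renaming the bound $v_0$, both weakly reduce to $\lambda v_n.ht$. We show that they are not weakly equal in $\lth$.

\emph{The interpretation.} Let $D(S)=\{0,\ldots,n\}$, let $D(A)=\{0,1\}$ for every other atomic type~$A$, and let
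\[
D(A\to B)=D(B)^{D(A)}\times\{0,1\}.
\]
The second coordinate is called the \emph{tag}, and application ignores it. Each type has a \emph{default} element: $n$ for $S$, $0$ for the other atomic types, and for $A\to B$ the constant function with the default value of $B$, tagged $0$. Constants denote defaults, and variables and applications are interpreted as usual. The denotation $\db{\lambda z.L}_\rho$ is the function $d\mapsto\db L_{\rho[z:=d]}$ together with a tag. The tag is $1$ if $z$ has type $S$ and $\rho(y)=1$ for some variable $y:O$ free in $\lambda z.L$, and otherwise it is $0$. Denotations depend only on the values of the free variables, and are invariant under $\alpha$.

Define an assignment $\rho_0$ as follows. Let $\rho_0(v_i)=i$. Let $\rho_0(a)$, with all tags $0$, send the arguments $0,\ldots,n-1$, in this order, to $1$, and all other sequences of arguments to $0$. Let all other variables have default values. Then $\db t_{\rho_0}=1$ and $\db{ht}_{\rho_0}=0$. So $\db M_{\rho_0}$ has tag $1$ and $\db N_{\rho_0}$ has tag $0$. It remains to show that weak $\beta$-steps in $\lth$ preserve denotations under $\rho_0$.

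\emph{Claim 1. If $Q:O$ is a term of $\lth$ in which some $v_i$ with $i<n$ is not free, then $\db Q_{\rho_0}=0$.}

Define a logical predicate $R_i$ as follows. Let $R_i(S)=D(S)\setminus\{i\}$, let $R_i(A)=\{0\}$ for the other atomic types, and let $R_i(A\to B)$ consist of the elements which map $R_i(A)$ into $R_i(B)$. All defaults lie in $R_i$. By induction on terms, $\db P_\rho$ lies in $R_i$ whenever $\rho$ sends the free variables of $P$ into $R_i$. Now $\rho_0(a)$ lies in $R_i$, since a sequence of arguments which omits $i$ is sent to $0$. So $\rho_0$ sends every variable except $v_i$ into $R_i$, and the claim follows.

\emph{Claim 2. Let $L,Q$ be terms of $\lth$ with $Q$ free for $y$ in $L$, and let $q=\db Q_{\rho_0}$. If $\rho$ agrees with $\rho_0$ on the free variables of $Q$, then $\db{L[y:=Q]}_\rho=\db L_{\rho[y:=q]}$.}

We use induction on $L$. The only case which is not immediate is $L\equiv\lambda z.L'$ with $y$ free in~$L$. Then $z$ is not free in $Q$, so the induction hypothesis applies to each $\rho[z:=d]$, and the two sides have the same underlying function. If $z$ is not of type $S$, both tags are $0$. Otherwise $z$ is some $v_i$ with $i<n$. The free variables of $Q$ of type $O$ have value $0$ under $\rho_0$, hence under $\rho$, so they do not affect the tag on the left. If $y$ has type $O$, then $q=0$ by Claim~1, so $y$ does not affect the tag on the right. Thus each tag is $1$ iff $\rho$ gives the value $1$ to some free variable of $L$ of type $O$ other than $y$. This proves the claim.

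Finally, consider an instance $(\lambda\vec z.\lambda y.L)\vec PQ\to(\lambda\vec z.L[y:=Q])\vec P$ of $\beta$ in $\lth$. Let $\rho=\rho_0[\vec z:=\db{\vec P}_{\rho_0}]$. Since none of $\vec z$ is free in $Q$, this agrees with $\rho_0$ on the free variables of $Q$. Under $\rho_0$ the left side denotes $\db L_{\rho[y:=q]}$, where $q=\db Q_{\rho_0}$, and the right side denotes $\db{L[y:=Q]}_\rho$. These are equal by Claim~2. Sameness of denotation under $\rho_0$ is preserved by application on either side. So weakly equal terms of $\lth$ have the same denotation under $\rho_0$, and $\lth\nvdash_{w\beta}M=N$.
\end{proof}

Thus, among Walsh's systems, $\lom$ is conservative over $\lth$ for $\beta$-equality and $\beta\eta$-equality for every $\theta$, but for weak $\beta$-equality only when $\lth$ is $\lom$ itself.

\end{document}
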